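\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{introthm}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[lemma]{Remark}
\newtheorem{constr}[lemma]{Construction}

\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\Uh}{\mathcal{U}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Pe}{\mathbb{P}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\p}{\mathfrak{p}}

\begin{document}

\title{N\'eron desingularization fails for Stein algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
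We construct an affine threefold $V$ with the following property: there is no
smooth variety over $V$, and none of klt type, to which all maps from smooth
surface germs to $V$ can be lifted. We give two applications. The algebra of
holomorphic functions on a connected Stein manifold is a filtered colimit of
smooth algebras exactly when the dimension is at most one. There is a coherent
regular local $\C$-algebra which is not a filtered colimit of regular noetherian
$\C$-algebras.
\end{abstract}

\section*{Introduction}

This note determines whether N\'eron desingularization extends to two standard
classes of non-noetherian rings which behave in many respects like regular ones.

A $\C$-algebra is called \emph{ind-smooth} if it is a filtered colimit of smooth
$\C$-algebras. Any statement about smooth affine varieties which is compatible
with filtered colimits then holds for it as well. The basic examples are the
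following.
\begin{itemize}
\item \emph{Regular noetherian algebras} are ind-smooth. This is Popescu's
theorem \cite{Pop}.
\item \emph{Valuation rings} containing $\C$ are ind-smooth by Zariski's local
uniformization \cite{Zar}. They are the local coherent regular rings of weak
dimension at most one.
\item The \emph{germs of holomorphic functions} along a compact semi-analytic
Stein subset of a manifold form a noetherian ring by Frisch \cite{Fri}. It is
regular, so Popescu's theorem applies.
\end{itemize}
Two questions suggest themselves. Is the algebra $\Oh(X)$ of all holomorphic
functions on a Stein manifold ind-smooth? Does Popescu's theorem hold for
coherent regular rings? In both cases the answer is positive in dimension one. We
show that it is negative in dimension two.

\begin{introthm}[Section \ref{sec_stein}]\label{thm1}
Let $X$ be a connected Stein manifold. Then $\Oh(X)$ is ind-smooth if and only if
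$\dim X\leq 1$. If $\dim X\geq 2$, then $\Oh(X)$ is not a filtered colimit of
locally factorial noetherian $\C$-algebras, nor of algebras of klt type.
\end{introthm}

In particular, this applies to the ring of entire functions of two variables.

\begin{introthm}[Section \ref{sec_ultra}]\label{thm2}
Let $R$ be a regular local $\C$-algebra of dimension at least two and $\Uh$ a
non-principal ultrafilter on $\N$. Then the ultrapower $R^\Uh$ is not a filtered
colimit of regular noetherian $\C$-algebras. If $\dim R=2$, then $R^\Uh$ is a
coherent local domain in which every finitely generated ideal has a finite free
resolution of length at most one.
\end{introthm}

The reason is the same for both theorems. Let $V$ be an affine variety. By
Popescu's theorem each single map $\Spec\C[[u,v]]\to V$ factors through a smooth
variety. For arcs $\Spec\C[[u]]\to V$ one smooth variety serves all maps at once:
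take a resolution of $V$, add a resolution of the locus where it is not an
isomorphism, and so on. There is no such variety for surface germs.

\begin{introthm}[Section \ref{sec_germs}]\label{thm3}
Let $V$ be the affine cone over a projective embedding of the blow-up of $\Pe^2$
in nine very general points. For every morphism $S\to V$ from an affine variety
of klt type there is a map $\Spec\C[[u,v]]\to V$ which does not lift to $S$.
\end{introthm}

The surface in Theorem \ref{thm3} is Nagata's example \cite{Nag} of a surface
with infinitely many $(-1)$-curves. The cone over each of these curves gives a
surface germ in $V$. We show that the germs which lift to a fixed $S$ involve
only curves of bounded degree. The proof plays Nagata's example against the
finite generation of multi-section rings on $S$. This contrast is familiar from
the theory of Cox rings, see Hu and Keel \cite{HK}. In the klt case the finite
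generation is due to Birkar, Cascini, Hacon and McKernan \cite{BCHM}.

The closest earlier results known to us are of two kinds. Spivakovsky \cite{Spi}
and Rond \cite{Ron} showed that Artin approximation has no linear bounds in
dimension at least two, which is a different failure of uniformity. Aoki
\cite[Theorem F]{Aok} found a ring of weak dimension at most one whose $K$-theory
is not bounded below, so that it cannot be ind-smooth. Our obstruction is
geometric and applies to coherent domains.

We should be clear about the scope of the note. The two questions above are
answered completely, but we know of no place in the literature where they are
posed as open problems, and no named conjecture is settled here. In particular,
we prove nothing about ind-smoothness of valuation rings in positive
characteristic.

\subsection*{Outline of the paper}
Section \ref{sec_setting} introduces Nagata's surface and the curves on it.
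Section \ref{sec_germs} contains the boundedness result, from which Theorem
\ref{thm3} follows. In Section \ref{sec_stein} we realize infinitely many of the
germs by one entire map and obtain Theorem \ref{thm1}. Section \ref{sec_ultra}
treats ultrapowers.

\section{Setting and Notation}\label{sec_setting}

All algebras, schemes and morphisms are over $\C$. An algebra $B$ is \emph{of klt
type} if it is finitely generated and normal, and there is an effective
$\Q$-divisor $\Delta$ such that $(\Spec B,\Delta)$ is Kawamata log terminal. We
call $B$ \emph{mild} if it is of klt type, or if it is noetherian and its local
rings are factorial. Regular noetherian algebras are mild.

A map from a finitely presented algebra to a filtered colimit factors through one
of the terms. Conversely, an algebra $\Lambda$ is ind-smooth if every map from a
finitely presented algebra to $\Lambda$ factors through a smooth algebra
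(\cite[Tag 07C3]{Stacks}).

Let $Y\to\Pe^2$ be the blow-up of nine very general points $p_1,\dots,p_9$. We
write $E_1,\dots,E_9$ for the exceptional curves and $H$ for the pull-back of a
line. A \emph{$(-1)$-curve} is a smooth rational curve $C\subset Y$ with
$C^2=-1$.

\begin{thm}[\cite{Nag}; see also {\cite[Exercise V.4.15]{Har}}]\label{thm_nagata}
There are $(-1)$-curves $C_1,C_2,\dots$ on $Y$, different from the $E_i$, such
that $H\cdot C_n\to\infty$.
\end{thm}

We fix such a sequence. We also fix a very ample divisor $aH-\sum b_iE_i$ and a
basis $F_0,\dots,F_N$ of the space of ternary forms of degree $a$ with
multiplicity at least $b_i$ at $p_i$ for all $i$. These forms embed $Y$ into
$\Pe^N$. Degrees of curves refer to this embedding. As a multiple of the
hyperplane class minus $H$ is ample, we have $\deg C_n\to\infty$. Let
\[ A=\C[x_0,\dots,x_N]/I(Y)\cong\C[F_0,\dots,F_N],\qquad V=\Spec A . \]

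\begin{constr}\label{constr_forms}
For every $i$ choose independent linear forms $l_i,l_i'$ vanishing at $p_i$. Then
$F_j\in(l_i,l'_i)^{b_i}$ for all $i$ and $j$. Choose an isomorphism
$\Pe^1\cong C_n$. The map $\Pe^1\to\Pe^2$ is given by a triple $z^{(n)}$ of binary
forms in $u,v$ of degree $H\cdot C_n$ without common zero. The pull-back of $E_i$
is the divisor of
\[ e_i^{(n)}=\gcd\bigl(l_i(z^{(n)}),\,l_i'(z^{(n)})\bigr). \]
The forms $e_1^{(n)},\dots,e_9^{(n)}$ are pairwise coprime because the $E_i$ are
disjoint. The map $\Pe^1\to Y\subset\Pe^N$ is given by
\[ x_j^{(n)}=F_j(z^{(n)})\Big/\prod_{i=1}^9\bigl(e_i^{(n)}\bigr)^{b_i},
   \qquad j=0,\dots,N. \]
These are binary forms of degree $\deg C_n$ without common zero on $\Pe^1$.
\end{constr}

\section{Surface germs in the cone}\label{sec_germs}

We attach a curve on $Y$ to suitable surface germs through the vertex of $V$.
Then we bound the curves that occur for germs factoring through a mild algebra.

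\begin{defn}\label{defn_type}
Let $C\subset Y$ be a $(-1)$-curve and $(R,\m,\kappa)$ a regular local algebra of
dimension two. A homomorphism $f:A\to R$ is a \emph{germ of type $C$} if there is
$d\geq 1$ such that
\begin{enumerate}
\item all $f(x_j)$ lie in $\m^d$;
\item their classes in $\m^d/\m^{d+1}$ have no common zero on
$\Pe^1_\kappa=\operatorname{Proj}(\operatorname{gr}_\m R)$;
\item the resulting morphism $\Pe^1_\kappa\to Y_\kappa$ has image $C_\kappa$.
\end{enumerate}
\end{defn}

For example, if $u,v$ generate $\m$, then $x_j\mapsto x_j^{(n)}(u,v)$ is a germ of
type $C_n$.

\begin{thm}\label{thm_bounded}
Let $A\to B$ be a homomorphism to a mild algebra. Then there is a constant $c$
such that $\deg C\leq c$ whenever a germ of type $C$ factors through $B$.
\end{thm}

The proof uses an auxiliary ring. Let $B$ be a mild domain and $A\to B$ a
homomorphism under which not all $x_j$ vanish. Put
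\[ U=\Spec B\smallsetminus V(x_0,\dots,x_N),\qquad
   \phi=(x_0:\dots:x_N):U\to Y . \]
Choose line bundles $L_1,\dots,L_{10}$ forming a basis of $\Pic(Y)$. For
$m\in\Z^{10}$ write $L^m=\bigotimes_i L_i^{\otimes m_i}$. We define the
$B$-algebra
\[ B'=\bigoplus_{m\in\Z^{10}}\Gamma(U,\phi^*L^m). \]

\begin{lemma}\label{lemma_fg}
The algebra $B'$ is finitely generated over $B$. In particular, it is noetherian.
\end{lemma}

\begin{proof}
Put $S=\Spec B$. For Weil divisors $D_1,\dots,D_r$ on $S$, the multi-section ring
\[ B(D_1,\dots,D_r)=\bigoplus_{m\in\Z^r}
   \Gamma\bigl(S,\Oh_S(m_1D_1+\dots+m_rD_r)\bigr) \]
is finitely generated over $B$. If $B$ is locally factorial, this holds because
the $D_i$ are Cartier, so that the ring is locally on $S$ a ring of Laurent
polynomials. If $B$ is of klt type, it is a standard consequence of
\cite[Corollaries 1.4.3 and 1.3.2]{BCHM}: $S$ has a small projective
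$\Q$-factorialization, and this is a Mori dream space over $S$.

Choose Weil divisors $D_1,\dots,D_{10}$ on $S$ with $\Oh_S(D_i)|_U\cong\phi^*L_i$.
Let $Z_1,\dots,Z_s$ be the prime divisors of $S$ contained in $S\smallsetminus U$.
Restriction to $U$ defines a homomorphism
\[ B(D_1,\dots,D_{10},Z_1,\dots,Z_s)\longrightarrow B' . \]
It is surjective because $S$ is normal and a section over $U$ has a pole of
finite order along each $Z_i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_bounded}]
A mild algebra is a finite product of mild domains, and a map to a local ring
factors through one of them. So we may assume that $B$ is a domain. We may also
assume $U\neq\emptyset$, since otherwise no germ factors through $B$.

Let $S'=\Spec B'$, let $U'\subset S'$ be the preimage of $U$, and let
$\phi':U'\to Y$ be the induced morphism. The scheme $U$ is quasi-compact and
covered by the affine open sets $\{x_j\neq 0\}$. Hence $U'$ is the relative
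spectrum of $\bigoplus_m\phi^*L^m$ over $U$. Let
\[ \Gamma\subset S'\times Y\subset\Pe^N_{S'} \]
be the closure of the graph of $\phi'$. By Lemma \ref{lemma_fg} the scheme $S'$ is
noetherian. Generic flatness and noetherian induction show that the fibres of
$\Gamma\to S'$ have only finitely many Hilbert polynomials. It is therefore enough
to prove the following claim: \emph{if a germ $A\to B\to R$ has type $C$, then
$\Gamma$ has a fibre $\Gamma_\p$ with support $C_{\kappa(\p)}$.} Indeed, $\deg C$
is then at most the degree of $\Gamma_\p$.

\smallskip
\emph{Step 1: the point $\p$.} Let $W=\Spec R\smallsetminus\{\m\}$ and let
$\tilde W\to\Spec R$ be the blow-up of $\m$. By Definition \ref{defn_type} the
$x_j$ generate the invertible ideal $\m^d\Oh_{\tilde W}$. They define a morphism
$\tilde\phi:\tilde W\to Y$ which maps the exceptional curve onto $C$. Moreover,
$W$ maps to $U$, and $\tilde\phi|_W$ is the composition of this map with $\phi$.

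As $R$ is regular of dimension two, we have $\Pic(W)=0$ and $\Gamma(W,\Oh)=R$.
Choose trivializations of the $\tilde\phi^*L_i|_W$. Pulling back sections to $W$
then extends $B\to R$ to a homomorphism $B'\to R$. Let $\p\in S'$ be the preimage
of $\m$.

\smallskip
\emph{Step 2: the fibre contains $C$.} The morphism $\tilde W\to S'\times Y$ maps
the dense open set $W$ into the graph of $\phi'$. So its image lies in $\Gamma$.
Looking at the exceptional curve, we find $C_{\kappa(\p)}\subset\Gamma_\p$.

\smallskip
\emph{Step 3: the fibre is contained in $C$.} By Castelnuovo's theorem
\cite[Theorem V.5.7]{Har} there is a morphism $g:Y\to\Pe^M$ whose fibre over
$(1:0:\dots:0)$ is, as a set, equal to $C$. It is given by sections
$s_0,\dots,s_M$ of some $L^m$, and $s_0$ has no zero on $C$. Let $\sigma_i\in B'$
be the element $\phi^*s_i$ of degree $m$.

The zero locus of $\tilde\phi^*s_0$ is closed in $\tilde W$ and misses the
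exceptional curve. It is empty because $\tilde W$ is proper over the local scheme
$\Spec R$. Hence the image of $\sigma_0$ in $R=\Gamma(W,\Oh)$ is a unit. This means
that $\p$ lies in the open set $S'_0=\{\sigma_0\neq 0\}$.

On $S'_0$ we have the morphism $\psi=(\sigma_0:\dots:\sigma_M):S'_0\to\Pe^M$. By the
description of $U'$, it agrees with $g\circ\phi'$ on $S'_0\cap U'$. Thus the part of
$\Gamma$ over $S'_0$ is contained in the closed set
\[ \{(b,y)\in S'_0\times Y\mid \psi(b)=g(y)\}. \]
In particular, $\Gamma_\p$ is contained in a single fibre of $g_{\kappa(\p)}$. By
Step 2 this fibre is the one supported on $C_{\kappa(\p)}$. The claim follows.
\end{proof}

\begin{cor}\label{cor_factor}
Let $A\to\Lambda$ be a homomorphism. Assume that for every $n$ a germ of type
$C_n$ factors through it. Then $A\to\Lambda$ does not factor through a mild
algebra. In particular, $\Lambda$ is not a filtered colimit of mild algebras.
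\end{cor}

\begin{proof}
The degrees of the $C_n$ are unbounded, and $A$ is finitely presented.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
By Theorem \ref{thm_bounded}, the germ $x_j\mapsto x_j^{(n)}(u,v)$ does not lift to
$S$ for large $n$.
\end{proof}

\begin{rem}
One cannot replace klt by log canonical in Theorem \ref{thm_bounded}. Let
$D\subset Y$ be the strict transform of the cubic through the nine points. It is
smooth and $K_Y+D\sim0$. If the embedding of $Y$ is projectively normal, then $V$
together with the cone over $D$ is a log canonical pair (\cite[Lemma 3.1]{Kol}).
All germs factor through $B=A$.
\end{rem}

\section{Application: Stein algebras}\label{sec_stein}

In order to apply Corollary \ref{cor_factor}, we need a single holomorphic map
which exhibits all the types $C_n$. The equations of $V$ are not linear, so we
cannot interpolate the $x_j^{(n)}$ directly. We interpolate the $e_i^{(n)}$ first.
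The remaining conditions are linear.

\begin{prop}\label{prop_entire}
Let $q_n=(n,0)\in\C^2$. There is a homomorphism $A\to\Oh(\C^2)$ such that
$A\to\Oh_{\C^2,q_n}$ is a germ of type $C_n$ for every $n\geq1$.
\end{prop}

\begin{proof}
Let $(w_1,w_2)$ be the coordinates on $\C^2$. We view the binary forms attached to
$C_n$ as polynomials on $\C^2$ by putting $u=w_1-n$ and $v=w_2$. The zero set of
$\prod_ie_i^{(n)}$ is a finite union of lines through $q_n$. An automorphism of
$\Pe^1$ moves any finite set into any given open disc. So we can choose the
isomorphism $\Pe^1\cong C_n$ in Construction \ref{constr_forms} such that all these
lines have the form
\[ w_1-n=\lambda w_2,\qquad |\lambda|<1 . \]
As $n$ varies, the lines form a locally finite family. Those through $q_n$ meet the
axis $w_2=0$ only in $q_n$.

It follows that $\sum_n\operatorname{div}(e_i^{(n)})$ is an analytic divisor on
$\C^2$. The second Cousin problem is solvable on $\C^2$, so it is the divisor of an
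entire function $\varepsilon_i$. Near $q_n$ the function $\varepsilon_i$ is a unit
times $e_i^{(n)}$. The divisors of $\varepsilon_1,\dots,\varepsilon_9$ have no
components in common.

Let $\mathcal{N}\subset\Oh_{\C^2}^{\,3}$ be the kernel of
\[ \Oh_{\C^2}^{\,3}\longrightarrow\bigoplus_{i=1}^9(\Oh_{\C^2}/\varepsilon_i)^2,
   \qquad z\longmapsto\bigl(l_i(z),l_i'(z)\bigr)_i . \]
It is a coherent analytic sheaf, and $z^{(n)}\in\mathcal{N}_{q_n}$. Let $\m_n$ be
the maximal ideal at $q_n$ and $h_n=H\cdot C_n$. The set $\{q_n\}$ is discrete. By
Cartan's Theorem B there is a global section $z$ of $\mathcal{N}$ with
\[ z-z^{(n)}\in\m_n^{h_n+1}\mathcal{N}_{q_n}\qquad\text{for all $n$.} \]
Since $F_j\in(l_i,l'_i)^{b_i}$, the function $F_j(z)$ is divisible by
$\varepsilon_i^{b_i}$ for each $i$, and hence by the product. So
\[ f_j=F_j(z)\Big/\prod_{i=1}^9\varepsilon_i^{b_i} \]
is entire. The $f_j$ satisfy every homogeneous relation among the $F_j$. Thus
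$x_j\mapsto f_j$ defines a homomorphism $A\to\Oh(\C^2)$.

At $q_n$ we have $F_j(z)\equiv F_j(z^{(n)})$ modulo $\m_n^{ah_n+1}$. The denominator
has order $ah_n-\deg C_n$. We get
\[ f_j\equiv\gamma_n\,x_j^{(n)}\pmod{\m_n^{\deg C_n+1}} \]
with a constant $\gamma_n\neq0$ independent of $j$. So the germ at $q_n$ has type
$C_n$.
\end{proof}

\begin{prop}\label{prop_high}
Let $X$ be a connected Stein manifold of dimension at least two. Then $\Oh(X)$ is
not a filtered colimit of mild algebras.
\end{prop}

\begin{proof}
Choose a sequence of distinct points $a_n\in X$ without accumulation point. By
Theorem B we can prescribe $1$-jets at these points. Hence there is a holomorphic
map $\pi:X\to\C^2$ which is submersive at $a_n$ with $\pi(a_n)=q_n$. A local section
of $\pi$ through $a_n$ gives a factorization
\[ A\to\Oh(\C^2)\xrightarrow{\pi^*}\Oh(X)\to\Oh_{\C^2,q_n} \]
of the germ in Proposition \ref{prop_entire}. Now apply Corollary
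\ref{cor_factor}.
\end{proof}

The remaining case is a standard use of resolution of singularities. We include it
for completeness.

\begin{prop}\label{prop_curve}
Let $X$ be a connected open Riemann surface. Then $\Oh(X)$ is ind-smooth.
\end{prop}

\begin{proof}
It suffices to factor the inclusion of a finitely generated subalgebra
$B\subset\Oh(X)$ through a smooth algebra. The variety $T=\Spec B$ is integral, and
the holomorphic map $X\to T$ has Zariski dense image. Let $\tilde T\to T$ be a
projective resolution. The map lifts to $\tilde T$ outside a discrete subset of
$X$. The lift is given by meromorphic functions, so it extends to $X$ because
$\dim X=1$.

The variety $\tilde T$ is quasi-projective. By Jouanolou's lemma
\cite[Lemme 1.5]{Jou} there is a torsor $T'\to\tilde T$ under a vector bundle such
that $T'$ is affine. Its pull-back to $X$ has a holomorphic section by Theorem B.
This gives a factorization $B\to\C[T']\to\Oh(X)$, and $T'$ is smooth.
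\end{proof}

Propositions \ref{prop_high} and \ref{prop_curve} prove Theorem \ref{thm1}, the
case of a point being trivial.

\section{Application: Coherent regular rings}\label{sec_ultra}

A coherent ring is called \emph{regular} if all its finitely generated ideals have
finite projective dimension. The following source of examples is well known, see
\cite{Gla} for uniformly coherent rings.

\begin{lemma}\label{lemma_coherent}
Let $R$ be a regular local ring of dimension two and $\Uh$ an ultrafilter on $\N$.
Then $R^\Uh$ is a local domain, and each of its finitely generated ideals has a
finite free resolution of length at most one. In particular, $R^\Uh$ is coherent
and regular.
\end{lemma}

\begin{proof}
The ring $R$ has global dimension two. So the kernel of a linear map $R^r\to R$ is
free of rank at most $r$. For fixed $r$ this is a first-order statement, and so is
being a local domain. Both pass to $R^\Uh$ by {\L}o\'s's theorem.
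\end{proof}

\begin{prop}\label{prop_ultra}
Let $R$ be a regular local algebra of dimension at least two and $\Uh$ a
non-principal ultrafilter on $\N$.
\begin{enumerate}
\item The product $R^\N$ is not a filtered colimit of mild algebras.
\item The ultrapower $R^\Uh$ is not a filtered colimit of regular noetherian
algebras, nor of algebras of klt type.
\end{enumerate}
\end{prop}

\begin{proof}
Let $u,v,t_3,\dots,t_r$ be a regular system of parameters of $R$, and put
$\bar R=R/(t_3,\dots,t_r)$. Define $f_n:A\to R$ by $x_j\mapsto x_j^{(n)}(u,v)$. Its
composition with $R\to\bar R$ is a germ of type $C_n$. Corollary \ref{cor_factor}
applied to $(f_n)_n:A\to R^\N$ gives (1).

Let $f:A\to R^\Uh$ be the induced map. If (2) fails, then $f$ factors through an
algebra $B$ which is regular noetherian or of klt type. In the first case Popescu's
theorem allows us to replace $B$ by a smooth algebra. So in both cases $B$ is mild
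and finitely presented. Represent the images of its generators by sequences in $R$.
The finitely many relations of $B$, and the finitely many equations expressing the
$x_j$ in the generators, hold for $\Uh$-almost all $n$. Hence infinitely many $f_n$
factor through $B$. This contradicts Theorem \ref{thm_bounded}.
\end{proof}

Lemma \ref{lemma_coherent} and Proposition \ref{prop_ultra} prove Theorem
\ref{thm2}.

\end{document}
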